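\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\white}{\mathrm{white}}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\var}{Var}

\title[Minimal surfaces in random environment: a short proof]
{A short proof of localization and delocalization for minimal surfaces in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembin, Elboim, Hadas and Peled showed, with quantitative bounds, that a $d$-dimensional harmonic minimal surface in a $(d+n)$-dimensional independent random environment is delocalized for $d\le4$ and localized for $d\ge5$. We give short proofs of their localization and delocalization theorems at full strength. Both proofs work in the sine basis of the cube. They need no Green's function estimates, no surface-dependent change of measure and no fractal percolation. One application of Parseval's identity gives the Flory-type lower bound in all dimensions $d\le4$. For $d=4$ it improves their bound $(\log\log L)^{1/(4+n)}$ to $(\log L)^{1/(4+n)}$.
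\end{abstract}

\maketitle

\section{Introduction}

An elastic surface in a random potential can lower its potential energy by wandering, at a cost in elastic energy. Dembin, Elboim, Hadas and Peled~\cite{DEHP} proved that four is the critical dimension for this competition when the elastic energy is quadratic. Their result consists of a localization theorem and a delocalization theorem for the heights of the surface. This paper gives shorter, self-contained proofs of both.

\subsection{The model}

Fix integers $d,n,L\ge1$ and $\lambda>0$. Put
\[
\Lambda:=\{-L,\dots,L\}^d,\qquad N:=L+1,\qquad r_v:=\min_{u\in\Z^d\setminus\Lambda}\|u-v\|_\infty ,
\]
so that $1\le r_v\le N$ on $\Lambda$. Let $\Omega$ be the space of surfaces $\psi:\Z^d\to\R^n$ vanishing outside $\Lambda$. An environment $\eta:\Z^d\times\R^n\to(-\infty,\infty]$ assigns to $\psi\in\Omega$ the energy
\[
H^\eta(\psi):=\frac12\|\nabla\psi\|^2+\lambda\sum_{v\in\Lambda}\eta_{v,\psi_v},
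\qquad \|\nabla\psi\|^2:=\sum_{u\sim v}\|\psi_u-\psi_v\|^2,
\]
where the last sum is over the edges of $\Z^d$. The \emph{ground energy} is $\GE^\eta:=\min_\Omega H^\eta$. The \emph{minimal surface} $\varphi=\varphi^\eta$ is the minimizer, with ties broken lexicographically.

\subsection{The disorder}

\subsubsection{Smoothed white noise}
Let $b:\R^n\to[0,\infty)$ be $\mathcal L$-Lipschitz, with $b(t)=0$ for $\|t\|\ge1$ and $\int b^2=1$. Let $(W_v)_{v\in\Z^d}$ be independent white noises on $\R^n$. The disorder $\eta^\white$ is the continuous version of
\[
\eta_{v,t}:=W_v\big(b(\cdot-t)\big).
\]

\subsubsection{Assumptions on the disorder}
For $s\in\Omega$ let $\eta^s_{v,t}:=\eta_{v,t-s_v}$. For $B\subset\Lambda$ let $\eta_{B^c}:=(\eta_{v,\cdot})_{v\notin B}$. Localization is proved for every random environment with the following properties.
\begin{description}
\item[(ExiMin)] Almost surely $H^\eta$ attains a finite minimum, and $\GE^\eta$, $\varphi^\eta$ are well-defined random variables.
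\item[(Stat)] For every $s\in\Omega$, the environments $\eta^s$ and $\eta$ have the same law.
\item[(Conc)] $\GE^\eta$ is integrable, and there are $K,\kappa>0$ such that for all nonempty $B\subset\Lambda$ and all $\rho>0$,
\[
\P\Big(\big|\GE^\eta-\E[\GE^\eta\mid\eta_{B^c}]\big|\ge\rho\lambda\sqrt{|B|}\Big)\le Ke^{-\kappa\rho^2}.
\]
\end{description}
These are implied by the assumptions with the same names in~\cite{DEHP}. They hold for $\eta^\white$, as we check in Section~\ref{sec:white}.

\subsection{Main results}

For $r\ge1$ define
\[
\omega_d(r):=\begin{cases}r^{\frac{4-d}4}&d=1,2,3,\\ \log(r+1)&d=4,\\ 1&d\ge5.\end{cases}
\]

\begin{theorem}[Localization. (ExiMin)+(Stat)+(Conc)]\label{thm:loc}
There are $C,c>0$, depending only on $d,n,K,\kappa$, such that
\begin{equation}\label{eq:pointwise}
\E\|\varphi_v\|\le C\sqrt\lambda\,\omega_d(r_v)\qquad\text{for all }v\in\Lambda.
\end{equation}
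If $d\le3$, then also, for all $t>0$,
\begin{equation}\label{eq:envelope}
\P\Big(\forall v\in\Lambda,\ \ \|\varphi_v\|\le t\sqrt\lambda\,\gamma_v^{1/4}\,r_v^{\frac{4-d}4}\Big)\ge1-Ce^{-ct^4},
\end{equation}
where $\gamma_v:=\log\log(3N/r_v)$ for $d=1$ and $\gamma_v:=\log(2N/r_v)$ for $d=2,3$.
\end{theorem}

Denote the expected fraction of vertices at which the surface reaches height $h$ by
\[
D(h):=\frac1{|\Lambda|}\sum_{v\in\Lambda}\P(\|\varphi_v\|\ge h).
\]

\begin{theorem}[Delocalization. $\eta=\eta^\white$]\label{thm:deloc}
There is $c>0$, depending only on $n$ and $\mathcal L$, such that $D(h)\ge2^{-d-2}$ whenever
\[
1\le h\le c\cdot\begin{cases}
\max\big\{\lambda^{\frac2{4+n}}L^{\frac3{4+n}},\ \min(\lambda,1)^{\frac12}L^{\frac12}\big\}&d=1,\\[2pt]
\lambda^{\frac2{4+n}}L^{\frac{4-d}{4+n}}&d=2,3,\\[2pt]
\lambda^{\frac2{4+n}}(\log L)^{\frac1{4+n}}&d=4.
\end{cases}
\]
For $d\ge5$, $D(1)$ is at least a positive constant depending only on $d,n,\lambda,\mathcal L$.
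\end{theorem}

Theorem~\ref{thm:loc} is \cite[Theorem~1.2]{DEHP}. Theorem~\ref{thm:deloc} contains \cite[Theorem~1.3]{DEHP}, which has $\min(\lambda,\lambda^{-1})$ in place of $\min(\lambda,1)$ and $\log\log L$ in place of $\log L$. A polylogarithmic lower bound for $d=4$ is asked for in \cite[Section~7.1]{DEHP}. For $n=1$ our bound is $(\log L)^{0.2}$, while the physics prediction quoted in \cite[Table~1]{DEHP} is $(\log L)^{0.2083\ldots}$.

\begin{remark}
In~\cite{DEHP} the factor $\gamma_v$ is written with $L$ in place of $N$. The two versions are comparable, up to an absolute constant, whenever that one is positive. We use $N$ because for a few small $L$ the other version is not positive at the centre of $\Lambda$.
\end{remark}

\subsection{Background and comparison with previous work}

The closest work is~\cite{DEHP}, and several ingredients come from there:
\begin{itemize}
\item the identity~\eqref{eq:main}, known in physics as statistical tilt symmetry~\cite{SVBO};
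\item Lemma~\ref{lem:linear}, which is a moment form of \cite[Lemma~2.4]{DEHP};
\item testing with two opposite shifts, and shifting the noise in a slab of height $h$;
\item chaining for the maximal height, and the discretization in Section~\ref{sec:white}.
\end{itemize}
We prove each of them in the form that we need. The scaling relations and the energy fluctuation bounds of~\cite{DEHP} are separate results, which we neither use nor reprove.

\subsubsection{Localization}
The proof in~\cite{DEHP} telescopes the Green's functions of nested boxes. It needs pointwise and gradient bounds for them up to the boundary, and obtains these from potential kernel asymptotics, gambler's ruin estimates and a coupling of random walks. We telescope explicit polynomials in the Laplacian, whose energies can be read off the spectrum. Using Chebyshev polynomials to split a Green's function into finite-range pieces is an idea of Bauerschmidt~\cite{Bau}. The product~\eqref{eq:q} is an elementary instance of it.

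\subsubsection{Delocalization}
The proof in~\cite{DEHP} compares constrained ground energies in six environments. For $d=4$ it adds a fractal percolation argument, following Dario--Harel--Peled~\cite{DHP}, which produces the iterated logarithm. The sequel~\cite{DEP}, on fractional Brownian disorder, also has an iterated logarithm for $d=4$. For the bound $L^{1/2}$ in $d=1$, the noise is lowered in~\cite{DEHP} along the random minimal surface, and the resulting Radon--Nikodym derivative is controlled using the linear growth of the energy.

We replace these steps by upper and lower bounds on a second difference of the \emph{mean} ground energy. The upper bound is a finite-difference relative of the Schwartz--Soffer inequality between response and fluctuation in random-field systems~\cite{SS}; see also~\cite{IS}. Summing such an inequality over Fourier modes follows Mermin--Wagner~\cite{MW}. The bound $L^{1/2}$ still rests on the linear growth of the energy, which now enters through the Sudakov--Fernique inequality.

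The test with two opposite shifts also appears in a recent preprint of Su~\cite[Section~4.4]{Su}, in a study of minimizers in two correlated environments. We know that work only in part. We are not aware of an earlier proof of the case $d=4$ of Theorem~\ref{thm:deloc}.

\subsection{Reader's guide}
Section~\ref{sec:identity} derives two inequalities from the main identity. The first gives Theorem~\ref{thm:loc} in Section~\ref{sec:loc}, and the second gives Theorem~\ref{thm:deloc} in Section~\ref{sec:deloc}. These two sections are independent. Section~\ref{sec:white} proves the basic properties of $\eta^\white$.

\section{Main identity, first consequences and overview of the proofs}\label{sec:identity}

\subsection{Notation}
Constants $C,c>0$ may change from line to line. They depend only on $d,n,K,\kappa$ in Sections~\ref{sec:identity} and~\ref{sec:loc}, and only on $d,n,\mathcal L$ in Sections~\ref{sec:deloc} and~\ref{sec:white}. We write $\|X\|_{L^p}:=(\E\|X\|^p)^{1/p}$, and $(\nabla\psi,\nabla s)$ for the bilinear form associated with $\|\nabla\psi\|^2$.

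\subsubsection*{The sine basis}
Functions on $\Lambda$ are extended by zero. The Dirichlet Laplacian $A$ acts on $\R^\Lambda$ by $(Af)(v):=\sum_{u\sim v}(f(v)-f(u))$, and satisfies $(f,Ag)=(\nabla f,\nabla g)$. It has the orthonormal eigenbasis and eigenvalues
\[
\chi_k(v)=N^{-d/2}\prod_{i=1}^d\sin\frac{\pi k_i(v_i+N)}{2N},\qquad
\mu_k=4\sum_{i=1}^d\sin^2\frac{\pi k_i}{4N}\in(0,4d),
\]
indexed by $k\in\{1,\dots,2N-1\}^d$. The formula for $\chi_k$ remains valid on $\{-N,\dots,N\}^d$. Hence
\begin{equation}\label{eq:sine}
\frac{\|k\|^2}{N^2}\le\mu_k\le\frac{3\|k\|^2}{N^2},\qquad
|\chi_k|\le N^{-d/2},\qquad
|\chi_k(u)-\chi_k(v)|\le2N^{-d/2}\sqrt{\mu_k}\ \text{ for }u\sim v.
\end{equation}

\subsubsection*{Gaussian tools}
We use four textbook facts, and only for $\eta^\white$. Index sets are countable, which suffices since our processes are continuous.
\begin{itemize}
\item \emph{Cameron--Martin} \cite[Chapter~14]{Jan}. If $W$ is a white noise, $f$ is square integrable and $F$ is bounded and measurable, then $\E F(W+f)=\E\big[F(W)e^{W(f)-\|f\|_2^2/2}\big]$.
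\item \emph{Sudakov--Fernique} \cite[Theorem~2.2.3]{AT}. If Gaussian families $X,X'$ satisfy $\E X_i=\E X'_i$ and $\var(X_i-X_j)\le\var(X'_i-X'_j)$ for all $i,j$, then $\E\inf X\ge\E\inf X'$.
\item \emph{Concentration} (\cite[Theorem~5.6]{BLM}, applied to maxima of affine functions). If a Gaussian family, centred or not, has variances at most $\sigma^2$ and an integrable supremum $M$, then $\P(|M-\E M|\ge x)\le2e^{-x^2/(2\sigma^2)}$ for $x>0$.
\item \emph{Dudley's bound} \cite[Theorem~1.3.3]{AT}. A centred Gaussian process on $[0,1]^n$ with $\|X_t-X_{t'}\|_{L^2}\le\|t-t'\|$ has $\E\sup X\le C(n)$.
\end{itemize}

\subsection{Main identity}
Shifting the surface and the environment together leaves the potential energy unchanged. Expanding the elastic energy gives, for all $\psi,s\in\Omega$,
\begin{equation}\label{eq:main}
H^{\eta^s}(\psi+s)=H^\eta(\psi)+(\nabla\psi,\nabla s)+\tfrac12\|\nabla s\|^2 .
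\end{equation}

\subsection{First consequences}

\begin{lemma}[Linear functionals. (ExiMin)+(Stat)+(Conc)]\label{lem:linear}
For $s\in\Omega$ and $p\ge1$,
\[
\|(\nabla\varphi,\nabla s)\|_{L^p}\le C\sqrt\lambda\,p^{1/4}\,|\supp s|^{1/4}\,\|\nabla s\| .
\]
\end{lemma}

\begin{proof}
Assume $s\ne0$. Let $B:=\supp s$, $X:=(\nabla\varphi,\nabla s)$ and $\rho>0$. By~\eqref{eq:main}, $\GE^{\eta^{\pm\rho s}}\le\GE^\eta\pm\rho X+\frac{\rho^2}2\|\nabla s\|^2$. Therefore
\[
\rho|X|\le\frac{\rho^2}2\|\nabla s\|^2+\big|\GE^{\eta^{\rho s}}-\GE^\eta\big|+\big|\GE^{\eta^{-\rho s}}-\GE^\eta\big| .
\]
The three environments here have the same law and agree outside $B$. By (Conc), each of their ground energies is thus within $C\lambda\sqrt{p|B|}$ in $L^p$ of the same variable $\E[\GE^\eta\mid\eta_{B^c}]$. So $\|X\|_{L^p}\le\frac\rho2\|\nabla s\|^2+C\lambda\sqrt{p|B|}/\rho$. Optimize over $\rho$.
\end{proof}

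Suppose that $\GE^\eta$ is integrable. For a bounded continuous $U:\Omega\to\R$ define
\[
G(U):=\E\inf_\Omega(H^\eta+U),\qquad R(U):=2G(0)-G(U)-G(-U).
\]
We call $R(U)$ the \emph{response} to $U$.

\begin{lemma}[Lower bound on the response. (ExiMin)+(Stat)]\label{lem:lower}
For every $s\in\Omega$,
\[
R(U)\ge\E\big[U(\varphi+s)-U(\varphi-s)\big]-\|\nabla s\|^2 .
\]
In particular $R(U)\ge0$.
\end{lemma}

\begin{proof}
Use the trial surfaces $\varphi-s$ and $\varphi+s$. The linear terms in~\eqref{eq:main} cancel, so
\[
\inf(H^{\eta^{-s}}+U)+\inf(H^{\eta^s}-U)\le2\GE^\eta+\|\nabla s\|^2+U(\varphi-s)-U(\varphi+s).
\]
By (Stat), the left side has expectation $G(U)+G(-U)$.
\end{proof}

\subsection{Overview of the proofs}
For localization we write $\varphi_u-\varphi_v$ as a sum of linear functionals, one for each dyadic range, and apply Lemma~\ref{lem:linear} to each.

For delocalization we take $U$ to be the $k$th Fourier coefficient of the first component of the surface, truncated at height of order $h$. If most heights are below $h$, Lemma~\ref{lem:lower} gives a response of order at least $1/\mu_k$. Because of the truncation, adding $U$ to the energy amounts to a shift of the white noise, and then a large response forces $U(\varphi)$ to be large in $L^2$. Parseval's identity now bounds $\sum_k\mu_k^{-2}$ in terms of $h$.

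\section{Localization}\label{sec:loc}

\subsection{Pointwise height localization}

Estimate~\eqref{eq:pointwise} follows from the next lemma by taking $p=1$ and $u\notin\Lambda$ at distance $r_v$ from $v$.

\begin{lemma}[(ExiMin)+(Stat)+(Conc)]\label{lem:incr}
For distinct $u,v\in\Z^d$ and $p\ge1$,
\[
\|\varphi_u-\varphi_v\|_{L^p}\le C\sqrt\lambda\,p^{1/4}\,\omega_d(r),\qquad r:=\|u-v\|_\infty .
\]
\end{lemma}

\begin{proof}
Write $\mu\in(0,4d)$ as $\mu=4d\sin^2\alpha$. For $j\ge0$, with $\ell:=2^j$, let
\begin{equation}\label{eq:q}
q_j(\mu):=\prod_{i=0}^{j-1}\cos^{2d}(2^i\alpha)=\Big(\frac{\sin\ell\alpha}{\ell\sin\alpha}\Big)^{2d}.
\end{equation}
Since $\cos^2\alpha=1-\mu/(4d)$ and $\cos^22x=(2\cos^2x-1)^2$, this is a polynomial in $\mu$ of degree less than $d\ell$, with $q_j(0)=1$. Hence $w_j(\mu):=(q_j(\mu)-q_{j+1}(\mu))/\mu$ is a polynomial of degree less than $2d\ell$. From~\eqref{eq:q} and $1-\cos^{2d}\ell\alpha\le d\sin^2\ell\alpha\le\ell^2\mu$ we get
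\begin{equation}\label{eq:qbounds}
0\le q_j\le\min\big\{1,\,C(\ell^2\mu)^{-d}\big\},\qquad 0\le\mu w_j\le q_j,\qquad w_j\le\ell^2 .
\end{equation}

Let $f$ be the restriction of $\delta_u-\delta_v$ to $\Lambda$, and set $s_j:=w_j(A)f$. We have $q_0=1$, and $q_j\to0$ on the spectrum of $A$, so $f=\sum_{j\ge0}As_j$. Thus, for each coordinate vector $e\in\R^n$,
\begin{equation}\label{eq:telescope}
(\varphi_u-\varphi_v)\cdot e=\sum_{j\ge0}\big(\nabla\varphi,\nabla(s_je)\big).
\end{equation}

Each application of $A$ enlarges a support by one lattice step, so $|\supp s_j|\le C\ell^d$. Next, \eqref{eq:sine} gives $(f,\chi_k)^2\le CN^{-d}\min\{1,r^2\mu_k\}$, and \eqref{eq:qbounds} gives $\mu w_j^2\min\{1,r^2\mu\}\le q_j\min\{\ell,r\}^2$. Consequently
\[
\|\nabla s_j\|^2=\sum_k\mu_kw_j(\mu_k)^2(f,\chi_k)^2\le C\min\{\ell,r\}^2\,N^{-d}\sum_kq_j(\mu_k).
\]
Comparing each $k$ with the unit cube $k-[0,1]^d$, and using $\mu_k\ge\|k\|^2/N^2$,
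\[
N^{-d}\sum_kq_j(\mu_k)\le N^{-d}\int_{\R^d}\min\Big\{1,\,C\Big(\frac N{\ell\|x\|}\Big)^{2d}\Big\}\,dx\le C\ell^{-d}.
\]
Lemma~\ref{lem:linear} and~\eqref{eq:telescope} now yield
\[
\|\varphi_u-\varphi_v\|_{L^p}\le C\sqrt\lambda\,p^{1/4}\sum_{j\ge0}\min\{2^j,r\}\,2^{-jd/4}\le C\sqrt\lambda\,p^{1/4}\omega_d(r).\qedhere
\]
\end{proof}

\subsection{Maximal height localization}

\begin{proof}[Proof of~\eqref{eq:envelope}]
Let $d\le3$ and $\xi:=(4-d)/4\ge1/4$. Consider a cube $Q=z+\{0,\dots,\ell-1\}^d$ of side $\ell=2^m$. For $v\in Q$, let $v^{(j)}$ be obtained by rounding $v$ down to $z+2^j\Z^d$, so that $v^{(0)}=v$ and $v^{(m)}=z$. The pair $(v^{(j)},v^{(j+1)})$ takes at most $2^{(m-j)d}$ values, and its two points are at distance at most $2^j$. For $p\ge24$ we have $d/p\le\xi/2$, so Lemma~\ref{lem:incr} gives
\[
\Big\|\max_{v\in Q}\|\varphi_v-\varphi_z\|\Big\|_{L^p}\le C\sqrt\lambda\,p^{1/4}\sum_{j<m}2^{(m-j)d/p}\,2^{j\xi}\le C\sqrt\lambda\,p^{1/4}\ell^\xi .
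\]
If $Q\not\subset\Lambda$, then $\varphi$ vanishes somewhere in $Q$. Markov's inequality with $p$ of order $y^4$ then gives
\begin{equation}\label{eq:cube}
\P\Big(\max_{v\in Q}\|\varphi_v\|>y\sqrt\lambda\,\ell^\xi\Big)\le Ce^{-cy^4}\qquad\text{for all }y>0 .
\end{equation}

For $0\le i\le\log_2N$ consider the layer $\{v\in\Lambda:2^{-i-1}N<r_v\le2^{-i}N\}$. Let $\ell$ be a power of two in $[2^{1-i}N,2^{2-i}N]$. The layer is covered by at most $C2^{i(d-1)}$ cubes of side $\ell$ resting on the faces of $[-N,N]^d$, and \eqref{eq:cube} applies to each of them. On the layer we have $r_v\ge\ell/8$ and $\gamma_v\ge c\,a_i$, where $a_i:=\log(i+2)$ for $d=1$ and $a_i:=i+1$ for $d=2,3$. So the event in~\eqref{eq:envelope} fails with probability at most
\[
C\sum_{i\ge0}2^{i(d-1)}e^{-ct^4a_i}.
\]
This is at most $Ce^{-ct^4}$ once $t$ exceeds a large constant. For smaller $t$, \eqref{eq:envelope} holds after increasing $C$.
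\end{proof}

\section{Delocalization}\label{sec:deloc}

In this section $\eta=\eta^\white$. By Lemma~\ref{lem:white} below, $H^\eta$ is almost surely continuous and coercive, and $\GE^\eta$ is integrable.

\subsection{Preliminary results}

Let $\beta:=\int b$. Since $b\le\mathcal L$ and $\int b^2=1$, we have $\beta\ge1/\mathcal L$. Given a bounded $g\in L^2(\R^n)$ and a function $\chi:\Lambda\to\R$ with $\sum_v\chi(v)^2=1$, define
\begin{equation}\label{eq:U}
\theta(t):=\frac1\beta\int g(t+y)b(y)\,dy,\qquad
U(\psi):=\sum_{v\in\Lambda}\chi(v)\theta(\psi_v),\qquad
\sigma:=\frac{\|g\|_2}{\lambda\beta}.
\end{equation}
Note that $\theta(t)$ is a weighted average of $g$ over the unit ball around $t$.

\begin{lemma}[Upper bound on the response. $\eta=\eta^\white$]\label{lem:upper}
For every $a>0$,
\[
R(aU)\le2a\sqrt{\sinh(a^2\sigma^2)}\;\|U(\varphi)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $f_v:=a\chi(v)g/(\lambda\beta)$. Replacing each $W_v$ by $W_v\pm f_v$ turns $H^\eta$ into $H^\eta\pm aU$. Let $\varphi^\pm$ be the corresponding minimal surfaces. Then $\min(H^\eta\pm aU)\ge\GE^\eta\pm aU(\varphi^\pm)$. By the Cameron--Martin formula,
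\[
R(aU)\le a\,\E\big[U(\varphi^-)-U(\varphi^+)\big]=a\,\E\big[U(\varphi)(Z_--Z_+)\big],\qquad Z_\pm:=e^{\pm Y-a^2\sigma^2/2},
\]
where $Y:=\sum_vW_v(f_v)$ is a centred Gaussian of variance $a^2\sigma^2$. Since $\E(Z_--Z_+)^2=4\sinh(a^2\sigma^2)$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Now fix $h\ge1$ and take $g$ to be a truncation of the first coordinate,
\[
g(x):=\operatorname{sign}(x_1)\min\big\{|x_1|,\,(6h-\|x\|)_+\big\}.
\]
This function is $1$-Lipschitz and bounded by $3h$. It equals $x_1$ for $\|x\|\le3h$ and vanishes for $\|x\|\ge6h$. Hence $\theta$ is $1$-Lipschitz, and
\begin{equation}\label{eq:theta}
|\theta|\le3h,\qquad \theta(t)-t_1\text{ is constant on }\{\|t\|\le2h\},\qquad \sigma^2\le Ch^{n+2}/\lambda^2 .
\end{equation}
Write $U_k$ for the function $U$ of~\eqref{eq:U} with this $g$ and with $\chi=\chi_k$.

\begin{lemma}[$\eta=\eta^\white$]\label{lem:mode}
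Suppose that $D(h)\le2^{-d-2}$. Then for every $k$,
\[
R(aU_k)\ge\frac{a^2}{4\mu_k}\qquad\text{whenever }|a|\le\mu_k .
\]
\end{lemma}

\begin{proof}
Let $s:=\frac a{2\mu_k}\chi_ke_1$. Then $\|s_v\|\le h$ for all $v$, and $\|\nabla s\|^2=a^2/(4\mu_k)$. Consider
\[
a\chi_k(v)\big[\theta(\varphi_v+s_v)-\theta(\varphi_v-s_v)\big].
\]
By~\eqref{eq:theta} this equals $a^2\chi_k(v)^2/\mu_k$ when $\|\varphi_v\|<h$. It is always at least $-a^2\chi_k(v)^2/\mu_k$, since $\theta$ is $1$-Lipschitz. Lemma~\ref{lem:lower} therefore gives
\[
R(aU_k)\ge\frac{a^2}{\mu_k}\Big(1-2\sum_v\chi_k(v)^2\,\P(\|\varphi_v\|\ge h)\Big)-\frac{a^2}{4\mu_k}.
\]
As $\chi_k^2\le N^{-d}\le2^d/|\Lambda|$, the sum is at most $2^dD(h)\le1/4$.
\end{proof}

\subsection{Delocalization when $d\le4$}

Suppose that $h\ge1$ and $D(h)\le2^{-d-2}$. To prove Theorem~\ref{thm:deloc} for $d\le4$, it suffices to show that $h$ is at least a constant multiple of each threshold listed there.

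Combine Lemmas~\ref{lem:upper} and~\ref{lem:mode}, divide by $a^2$ and let $a\downarrow0$. This gives
\[
\|U_k(\varphi)\|_{L^2}\ge\frac1{8\sigma\mu_k}\qquad\text{for every }k.
\]
The numbers $U_k(\varphi)$ are the Fourier coefficients of $v\mapsto\theta(\varphi_v)$ on $\Lambda$. By Parseval's identity,
\[
9h^2|\Lambda|\ge\E\sum_{v\in\Lambda}\theta(\varphi_v)^2=\sum_k\E\,U_k(\varphi)^2\ge\frac1{64\sigma^2}\sum_k\frac1{\mu_k^2}.
\]
With~\eqref{eq:theta} and~\eqref{eq:sine}, this becomes
\[
h^{4+n}\ge c\lambda^2N^{4-d}\sum_k\|k\|^{-4}\ge c\lambda^2\begin{cases}L^{4-d}&d\le3,\\ \log L&d=4.\end{cases}
\]
Only the threshold $\min(\lambda,1)^{1/2}L^{1/2}$ for $d=1$ remains.

\subsection{The diffusive bound when $d=1$}

Keep the same assumptions on $h$, and let $d=1$. We compare a random multiple of $U_1$ with a small increase of the disorder strength. Let $E(\lambda)$ denote $\E\GE^\eta$ as a function of $\lambda$.

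We first show that
\begin{equation}\label{eq:dominate}
|\theta(t)-\theta(t')|\le18h\,\|\eta_{v,t}-\eta_{v,t'}\|_{L^2}\qquad\text{for all }t,t'\in\R^n.
\end{equation}
Let $r:=\|t-t'\|>0$ and $m:=\lceil2/r\rceil\le3/\min\{1,r\}$. The variables $\eta_{v,t}$ and $\eta_{v,t+m(t'-t)}$ are independent standard Gaussians. Stationarity and the triangle inequality thus give $\sqrt2\le m\|\eta_{v,t}-\eta_{v,t'}\|_{L^2}$. Since $|\theta(t)-\theta(t')|\le6h\min\{1,r\}$, \eqref{eq:dominate} follows.

Let $\Gamma$ be a standard Gaussian independent of $\eta$. Let $0<a\le\mu_1$ and $\lambda':=(\lambda^2+(18ah)^2)^{1/2}$. By Cauchy--Schwarz and~\eqref{eq:dominate},
\[
\big(U_1(\psi)-U_1(\psi')\big)^2\le(18h)^2\var\Big(\sum_{v\in\Lambda}(\eta_{v,\psi_v}-\eta_{v,\psi'_v})\Big).
\]
So the Gaussian process $H^\eta+a\Gamma U_1$ on $\Omega$ has the same mean as the Hamiltonian of strength $\lambda'$, and its increments have no larger variance. The Sudakov--Fernique inequality gives $\E\,G(a\Gamma U_1)\ge E(\lambda')$. By the symmetry of $\Gamma$, the bound $R\ge0$ and Lemma~\ref{lem:mode},
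\begin{equation}\label{eq:gain}
E(\lambda)-E(\lambda')\ge\frac12\,\E\,R(a\Gamma U_1)\ge\frac{a^2}{8\mu_1}\,\E\big[\Gamma^2\mathbf 1_{|\Gamma|\le1}\big]\ge ca^2N^2 .
\end{equation}

The function $E$ is concave, being the mean of an infimum of affine functions. By Lemma~\ref{lem:white}, $-CN(1+x^2)\le E(x)\le0$ for all $x>0$. Take $a$ so small that $\lambda'\le2\lambda+1$. Then
\[
E(\lambda)-E(\lambda')\le\frac{\lambda'-\lambda}{\lambda+1}\big(E(\lambda)-E(2\lambda+1)\big)\le C\,\frac{a^2h^2}\lambda\,(1+\lambda)N .
\]
Comparison with~\eqref{eq:gain} gives $h^2\ge cN\lambda/(1+\lambda)\ge c\min(\lambda,1)L$, as required.

\subsection{Delocalization to constant height}

Let $d$ be arbitrary, fix $v\in\Lambda$ and put $p:=\P(\|\varphi_v\|\ge1)$. In~\eqref{eq:U} take $\chi=\delta_v$, and let $g$ be the indicator of the ball of radius $2$ around $4e_1$. Then $0\le\theta\le1$ and $\sigma\le C/\lambda$. For $\|t\|<1$ we have $\theta(t)=\theta(t-4e_1)=0$ and $\theta(t+4e_1)=1$. In particular $\|U(\varphi)\|_{L^2}\le\sqrt p$. Lemma~\ref{lem:lower} with $s=4\delta_ve_1$ and Lemma~\ref{lem:upper} give
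\[
a(1-2p)-32d\le R(aU)\le2a\sqrt{p\,\sinh(a^2\sigma^2)} .
\]
For $a=64d$ this reads $\frac12\le2p+2\sqrt{p\sinh(a^2\sigma^2)}$. So $p$ is at least a positive constant depending only on $d,n,\lambda,\mathcal L$. This completes the proof of Theorem~\ref{thm:deloc}.\qed

\section{Verifying the assumptions for the disorder $\eta^\white$}\label{sec:white}

\begin{lemma}[$\eta=\eta^\white$]\label{lem:white}
Almost surely $H^\eta$ is continuous and coercive on $\Omega$. The ground energy is integrable, and
\[
-C(1+\lambda^2)|\Lambda|\le\E\GE^\eta\le0 .
\]
Assumptions \textup{(ExiMin)}, \textup{(Stat)} and \textup{(Conc)} hold, with $K=2$ and $\kappa=1/2$.
\end{lemma}

\begin{proof}
Continuity and (Stat) are immediate from the definition. For $z\in\Z^n$ let $M_{v,z}$ be the maximum of $-\eta_{v,\cdot}$ over $z+[0,1]^n$. We have $\var\eta_{v,t}=1$ and $\|\eta_{v,t}-\eta_{v,t'}\|_{L^2}\le C\|t-t'\|$. Dudley's bound and Gaussian concentration therefore give $\E e^{\lambda M_{v,z}}\le e^{C(1+\lambda^2)}$.

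Let $S:=\sup_{\psi\in\Omega}\big(\frac14\|\nabla\psi\|^2-H^\eta(\psi)\big)$. The coordinatewise integer part $m$ of $\psi$ satisfies $\|\nabla m\|^2\le2\|\nabla\psi\|^2+C|\Lambda|$. Using the independence of the disorder at different vertices,
\[
\E e^S\le e^{C|\Lambda|}\sum_{m:\Lambda\to\Z^n}e^{-\|\nabla m\|^2/8}\prod_{v\in\Lambda}\E e^{\lambda M_{v,m_v}}\le e^{C(1+\lambda^2)|\Lambda|}.
\]
In the last step we used that $m$ is determined by its increments $(m_v-m_{v-(1,0,\dots,0)})_{v\in\Lambda}$, so that $\sum_me^{-\|\nabla m\|^2/8}\le\big(\sum_{z\in\Z^n}e^{-\|z\|^2/8}\big)^{|\Lambda|}$.

Thus $S$ is almost surely finite. Since $H^\eta(\psi)\ge\frac14\|\nabla\psi\|^2-S$, coercivity and (ExiMin) follow. The inequalities $-S\le\GE^\eta\le H^\eta(0)$ give integrability and, with Jensen's inequality, the bounds on $\E\GE^\eta$. Finally, conditionally on $\eta_{B^c}$, the variable $-\GE^\eta$ is the supremum of a Gaussian process of variance $\lambda^2|B|$. Gaussian concentration gives (Conc).
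\end{proof}

\section{Open questions}

For $d=4$ and fixed $\lambda$, the typical height now lies between $(\log L)^{1/(4+n)}$ and $\log L$, and the correct power is not determined here. Also, our argument sums over all modes, so for $d\le4$ it controls an average over vertices. It does not settle the question of delocalization at a prescribed vertex, raised in \cite[Section~7.6]{DEHP}.

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{Bau} R.~Bauerschmidt, \emph{A simple method for finite range decomposition of quadratic forms and Gaussian fields}, Probab. Theory Related Fields \textbf{157} (2013), 817--845; arXiv:1206.2212.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DHP} P.~Dario, M.~Harel and R.~Peled, \emph{Quantitative disorder effects in low-dimensional spin systems}, arXiv:2101.01711.

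\bibitem{DEHP} B.~Dembin, D.~Elboim, D.~Hadas and R.~Peled, \emph{Minimal surfaces in random environment}, arXiv:2401.06768.

\bibitem{DEP} B.~Dembin, D.~Elboim and R.~Peled, \emph{Minimal surfaces in strongly correlated random environments}, arXiv:2504.10379.

\bibitem{IS} C.~Itoi and Y.~Sakamoto, \emph{The Schwartz--Soffer and more inequalities for random fields}, arXiv:2003.03902.

\bibitem{Jan} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{MW} N.~D. Mermin and H.~Wagner, \emph{Absence of ferromagnetism or antiferromagnetism in one- or two-dimensional isotropic Heisenberg models}, Phys. Rev. Lett. \textbf{17} (1966), 1133--1136.

\bibitem{SVBO} U.~Schulz, J.~Villain, E.~Br\'ezin and H.~Orland, \emph{Thermal fluctuations in some random field models}, J. Stat. Phys. \textbf{51} (1988), 1--27.

\bibitem{SS} M.~Schwartz and A.~Soffer, \emph{Exact inequality for random systems: application to random fields}, Phys. Rev. Lett. \textbf{55} (1985), 2499--2501.

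\bibitem{Su} Z.-Y. Su, \emph{How to improve on the Efron--Stein inequality}, preprint (2026), listed as arXiv:2611.31241. A text with a different title also appears under this number.

\end{thebibliography}

\end{document}
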